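\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{tho}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\Omega}
\newcommand{\po}{{\partial\Omega}}
\newcommand{\n}{\nabla}
\newcommand{\CC}{\mathscr C_0(\Omega)}
\DeclareMathOperator{\adj}{adj}
\title{\Large\bf A short proof of the $L^p$-$L^q$ estimates of the gradient\\
of solutions to the Stokes problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We give a short proof of Maremonti's estimates
$\|\n v(t)\|_q\le c\,g(t)\|\n v_0\|_p$, $q\ge p>1$, for the Stokes problem in bounded
and in exterior domains. One explicit splitting of the initial datum reduces them to the
classical estimates of the Stokes semigroup. In exterior domains some of the rates are
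improved, and for $p\ge n\ge3$ the growth of $g$ is shown to be exact.}

\smallskip\noindent{\small Keywords: Stokes semigroup, exterior domains, gradient estimates.}

\noindent{\small AMS Subject Classifications: 35B45, 35Q30, 76D07.}

\section{Introduction}
Let $\OO\subset\R^n$, $n\ge2$, be a bounded or an exterior domain with smooth nonempty
boundary. This note deals with the Stokes problem
\begin{equation}\label{ST}
\begin{array}{l}
v_t-\Delta v=-\n\pi_v,\quad \n\cdot v=0\quad\mbox{in }(0,T)\times\OO,\\[3pt]
v=0\ \mbox{ on }(0,T)\times\po,\qquad v=v_0\ \mbox{ on }\{0\}\times\OO .
\end{array}
\end{equation}
Throughout, $1<p<\infty$, $p\le q\le\infty$ and $\mu:=\frac n2\big(\frac1p-\frac1q\big)$.
Bounds for the $L^q$-norms of $v$, $\n v$ and $v_t$ in terms of $\|v_0\|_p$ are classical
(see \cite{BS,BV,DS1,DS2,FS,G1,I,MS} and Lemma~\ref{SG} below). Starting from them,
Maremonti \cite{M} bounded $\n v$ and $v_t$ in terms of $\|\n v_0\|_p$ alone. In an exterior
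domain this admits data that do not decay at infinity. Our aim is to derive his two
theorems from the same starting point by a much shorter argument.

Part of these results can also be reached through the square root of the Stokes operator
$A$. The norms $\|A^{1/2}u\|_p$ and $\|\n u\|_p$ are equivalent in bounded domains
\cite{G2} and, if $n\ge3$ and $p<n$, in exterior domains \cite{BM}; weighted versions are
given in \cite{FT}. That theory rests on bounded imaginary powers and on complex
interpolation of solenoidal spaces. We do not use it.

To state the theorems, let $\CC$ be the set of smooth solenoidal fields with compact
support in $\OO$, and let $J_0^p(\OO)$ be its completion in the norm $\|\n\cdot\|_p$.
Solutions are sought in the class
\begin{equation}\label{CL}
v\in C([0,T];J^p_0(\OO)),\quad
t^{\frac12}v_t,\ t^{\frac12}D^2v,\ t^{\frac12}\n\pi_v\in L^\infty(0,T;L^p(\OO)),
\quad\mbox{for all }T>0 .
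\end{equation}

\begin{tho}\label{TB}
Let $\OO$ be bounded. For each $v_0\in J_0^p(\OO)$, problem \eqref{ST} has exactly one
solution $(v,\n\pi_v)$ in the class \eqref{CL}. There are $c,\gamma>0$, independent of $v$,
such that for $t>\sigma\ge0$
\begin{equation}\label{EB}
\|\n v(t)\|_q+(t-\sigma)^{\frac12}\|v_t(t)\|_q
\le c\,(t-\sigma)^{-\mu}e^{-\gamma(t-\sigma)}\|\n v(\sigma)\|_p .
\end{equation}
\end{tho}

\begin{tho}\label{TE}
Let $\OO$ be exterior. For each $v_0\in J_0^p(\OO)$, problem \eqref{ST} has exactly one
solution $(v,\n\pi_v)$ in the class \eqref{CL}. There is $c$, independent of $v$, such that
for $t>\sigma\ge0$
\begin{align}
\|\n v(t)\|_q&\le c\,g(t-\sigma)\|\n v(\sigma)\|_p,\label{EG}\\
\|v_t(t)\|_q&\le c\,(t-\sigma)^{-\frac12-\mu}\|\n v(\sigma)\|_p,\label{ET}
\end{align}
where
\begin{equation}\label{DG}
g(t):=\begin{cases}
t^{-\mu}&\mbox{if }t\le1\mbox{ or }q<n,\\
\log^{1-\frac1n}(t+e)&\mbox{if }t>1\mbox{ and }p=n\ge3,\\
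t^{\frac12-\frac n{2p}}&\mbox{otherwise.}
\end{cases}
\end{equation}
For $p=2$ one also has $\|\n v(t)\|_2\le\|\n v(\sigma)\|_2$.
\end{tho}

These statements contain Theorems 1 and 2 of \cite{M}. The rates are the same except in
the following cases, with $t>1$, where \eqref{DG} is better:
\[
\begin{array}{l|l|l}
\mbox{range}&\mbox{rate in \cite{M}}&\mbox{rate \eqref{DG}}\\\hline
\rule{0pt}{13pt}n=2,\ p\ne2&t^{\frac12-\mu}&
t^{-\mu}\ (q<2),\quad t^{\frac12-\frac1p}\ (q\ge2)\\[3pt]
p<q=n=3&t^{\frac12-\frac3{2p}+\varepsilon},\ \varepsilon>0&t^{\frac12-\frac3{2p}}\\[3pt]
p=q=n=3&\log^{\frac32}(t+e)&\log^{\frac23}(t+e)\\[3pt]
p=n\ge3,\ q>3&\log(t+e)&\log^{1-\frac1n}(t+e)
\end{array}
\]
It is left open in \cite{M} whether a bounded $g$ is possible when $q=p\ge n$. For $n\ge3$
the next result, which is not needed for the theorems, shows that it is not.

\begin{prop}\label{PS}
Let $\OO$ be exterior and $q\ge p\ge n\ge3$. There is $c_0>0$ such that, for every large
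$t$, some nonzero $v_0\in J_0^p(\OO)$ gives $\|\n v(t)\|_q\ge c_0\,g(t)\|\n v_0\|_p$.
\end{prop}

In \cite{M} the solution is compared with the heat flow of $v_0$ in $\R^n$. The difference
has nonzero boundary values and is estimated through a Green identity. This calls for
trace estimates of the pressure and of the stress tensor of the adjoint problem, and for
separate discussions of $n=2$, $n=3$ and $n>3$. Here we fix $t$ and compare the solution
with a field $b$ that does not depend on time and {\it vanishes on the boundary}. It is a
regularization of $v_0$ at the length scale $\sqrt t$. If $S(t)$ is the Stokes semigroup, then
\begin{equation}\label{ID}
S(t)v_0=S(t)(v_0-b)+b-\int_0^tS(s)Ab\,ds ,
\end{equation}
and the classical estimates apply directly to the right-hand side. No boundary integral appears.

Splitting a datum at a given scale is the idea of Peetre's $K$-method \cite{BL}. To obtain
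$b$ we mollify $v_0$ and take the Piola pull-back under a map $\Phi$. At small scales $\Phi$
is a shift across the boundary, a construction due to Sch\"oberl \cite{S} and, in the form
used here, to Ern and Guermond \cite{EG}. At large scales we let $\Phi$ collapse a ball
containing $\po$ to a point. Three ingredients are taken from \cite{M}: the duality identity
\eqref{DU}, the reduction of uniqueness to the $L^p$-theory, and the use of steady solutions
as an obstruction, for which \cite{M} acknowledges a conversation with G.P.~Galdi.

The paper is arranged as follows. Section~\ref{S2} lists the known facts that we use.
The field $b$ is constructed in Section~\ref{S3}, and Section~\ref{S4} draws the
consequences of \eqref{ID}. The proofs are completed in Section~\ref{S5}.

\section{Notation and preliminary results}\label{S2}
We write $B_r(x)$ for an open ball, $B_r:=B_r(0)$, $\nu$ for the outer unit normal on $\po$,
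$p':=\frac p{p-1}$ and $(u,w):=\int_\OO u\cdot w\,dx$. Unless otherwise indicated, $c$
depends only on $\OO$ and on the exponents. We set
\[
\kappa:=\max\Big\{0,\frac12-\frac n{2q}\Big\},\qquad
\ell(t):=\begin{cases}1&\mbox{if }p\ne n,\\
\log^{1-\frac1n}(t+e)&\mbox{if }p=n.\end{cases}
\]

We place the origin outside $\overline\OO$ and fix a field $N\in C_0^\infty(\R^n)$ with
$|N-2\nu|\le1$ on $\po$. Then we fix $\delta\in(0,1)$ so small that
\begin{equation}\label{GE}
\delta\|\n N\|_{L^\infty(\R^n)}\le\tfrac12,\quad B_\delta\cap\OO=\emptyset,\quad
B_{2\delta}(x+2\delta\nu(x))\cap\OO=\emptyset\ \mbox{ for all }x\in\po,
\end{equation}
and $L$ so large that $B_{L\delta}$ contains the support of $N$, and hence $\po$.

Fields in $\CC$ are extended by zero to $\R^n$. They vanish in $B_\delta$, so they satisfy
the Poincar\'e inequality
\begin{equation}\label{PO}
\|u\|_{L^p(B_r)}\le c(r)\|\n u\|_p,\qquad r>0 .
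\end{equation}
Thus the elements of $J_0^p(\OO)$ are solenoidal fields in
$W^{1,p}_{loc}(\overline\OO)$ with zero trace.

Let $J^p(\OO)$ be the closure of $\CC$ in $L^p(\OO)$. The Helmholtz projection
$P:L^p(\OO)\to J^p(\OO)$ is bounded, and its kernel consists of the gradients in $L^p(\OO)$.
Every solenoidal field in $W^{1,p}(\OO)$ with zero trace is a $W^{1,p}$-limit of fields in
$\CC$. For these facts see \cite[Ch.~III]{Ga}. Hence the domain of the Stokes operator
$A:=-P\Delta$,
\[
D(A_p):=\{w\in W^{2,p}(\OO):\ \n\cdot w=0,\ w=0\mbox{ on }\po\},
\]
is continuously embedded both in $J^p(\OO)$ and in $J_0^p(\OO)$. The following lemma
collects all that we quote about the evolution problem.

\begin{lemma}\label{SG}
The operator $-A$ generates an analytic semigroup $S(t)$ on $J^p(\OO)$. It does not depend
on $p$ and is self-adjoint for $p=2$. For $w\in D(A_p)$, $f\in J^p(\OO)$ and $t>0$,
\begin{align}
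\|w\|_{W^{2,p}(\OO)}&\le c\,(\|Aw\|_p+\|w\|_p),\label{A0}\\
\|AS(t)f\|_p&\le c\,t^{-1}\|f\|_p,\label{A1}\\
\|S(t)f\|_q&\le c\,t^{-\mu}\|f\|_p,&&p\le q\le\infty,\label{A2}\\
\|\n S(t)f\|_q&\le c\,t^{-\frac12-\mu}(1+t)^\kappa\|f\|_p,&&p\le q<\infty.\label{A3}
\end{align}
If $\OO$ is bounded, then also $\|S(t)f\|_p\le c\,e^{-2\gamma t}\|f\|_p$ for some $\gamma>0$.
\end{lemma}
\begin{proof}
For analyticity, \eqref{A0} and exponential decay see \cite{G1,FS}. In a bounded domain
they imply \eqref{A1}--\eqref{A3} by the Gagliardo--Nirenberg inequalities. In an exterior
domain, \eqref{A1} is proved in \cite{BS,FS} for $n\ge3$ and in \cite{BV} for $n=2$, while
\eqref{A2}--\eqref{A3} are proved in \cite{I,MS} for $n\ge3$ and in \cite{DS1,DS2} for $n=2$.
\end{proof}

Finally, let $\Phi,U:\R^n\to\R^n$ be smooth, and let $\adj\n\Phi$ be the transposed cofactor
matrix of the Jacobian matrix of $\Phi$. Its columns are divergence free
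\cite[\S8.1.4]{E}, so the chain rule gives Piola's identity
\begin{equation}\label{PI}
\n\cdot\big[(\adj\n\Phi)\,U\circ\Phi\big]=(\det\n\Phi)\,(\n\cdot U)\circ\Phi .
\end{equation}
Here $\Phi$ need not be invertible.

\section{An auxiliary solenoidal field}\label{S3}
In this section the norms $\|\cdot\|_q$ are taken over $\R^n$.

\begin{lemma}\label{LB}
Let $v_0\in\CC$ and $R>0$. There is a solenoidal field $b\in C_0^\infty(\R^n)$, vanishing on
$\po$, such that for $p\le q<\infty$ and $k=1,2$
\begin{equation}\label{BB}
\|v_0-b\|_p\le c\,\ell(R)R\,\|\n v_0\|_p,\qquad
\|D^kb\|_q\le c\,\ell(R)R^{1-k-2\mu}\|\n v_0\|_p .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\|\n v_0\|_p=1$. Let $\rho\ge0$ be a smooth radial function with integral one,
supported in $\{\frac12<|y|<1\}$, and set $U:=R^{-n}\rho(\cdot/R)*v_0$. Then $U$ is
solenoidal. The bound $\|v_0(\cdot-y)-v_0\|_p\le|y|$ and Young's inequality give
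\begin{equation}\label{UU}
\|U-v_0\|_p\le R,\qquad\|D^jU\|_q\le cR^{1-j-2\mu}\quad(j=1,2,\ \ p\le q\le\infty).
\end{equation}
So $U$ lacks only the boundary condition. To restore it we put
\[
b:=(\adj\n\Phi)\,U\circ\Phi ,
\]
with a smooth map $\Phi$ equal to the identity outside a ball. Then $b\in C_0^\infty(\R^n)$,
and $b$ is solenoidal by \eqref{PI}.

\smallskip\noindent{\it Case $R\le\delta$.} Let $\Phi_s(x):=x+sN(x)$ and $\Phi:=\Phi_R$.
For $x\in\po$ the ball $B_R(\Phi(x))$ lies in $B_{2R}(x+2R\nu(x))$, which does not meet $\OO$
by \eqref{GE}. Hence $U(\Phi(x))=0$ and $b(x)=0$.

By \eqref{GE} again, each $\Phi_s$, $0\le s\le\delta$, is a diffeomorphism of $\R^n$ with
Jacobian at least $2^{-n}$. It is the identity outside $B_L$, so it maps $B_L$ onto itself.
The matrix $\adj\n\Phi-I$ is supported in $B_L$ and has $C^2$-norm at most $cR$. By Young's
inequality and \eqref{PO},
\[
\|U\|_{L^q(B_L)}\le cR^{-2\mu}\|v_0\|_{L^p(B_{L+1})}\le cR^{-2\mu}.
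\]
Since $R\le1$, the chain rule, a change of variables and \eqref{UU} yield
\begin{align*}
\|D^kb\|_q&\le cR\|U\|_{L^q(B_L)}+c\sum_{j=1}^k\|D^jU\|_q\le cR^{1-k-2\mu},\\
\|b-U\|_p&\le cR\|U\|_{L^p(B_L)}+\int_0^R\|\partial_s(U\circ\Phi_s)\|_p\,ds
\le cR+cR\|\n U\|_p\le cR .
\end{align*}
Together with \eqref{UU}, this proves \eqref{BB}.

\smallskip\noindent{\it Case $R>\delta$.} Fix a smooth $\theta:\R^n\to[0,1]$ with $\theta=0$
in $B_L$ and $\theta=1$ outside $B_{2L}$, and let $\Phi(x):=\theta(x/R)\,x$. In $B_{LR}$,
which contains $\po$, we have $\n\Phi=0$ and so $b=0$. Outside $B:=B_{2LR}$ we have $b=U$.
We claim that
\begin{equation}\label{SU}
\sup_B|D^jU|\le c\,\ell(R)R^{1-j-\frac np},\qquad j=0,1,2 .
\end{equation}
For $j=1,2$ this follows from \eqref{UU} with $q=\infty$. By the mean value theorem, it
remains to bound $U(0)$. This is an average of the means of $v_0$ over the spheres $|y|=s$,
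$\frac R2<s<R$. Since $v_0$ vanishes near infinity and in $B_\delta$, we can integrate
$\n v_0$ along rays either outwards or inwards. With H\"older's inequality we get
\[
|U(0)|\le c\int_G|\n v_0(y)|\,|y|^{1-n}dy\le c\Big(\int_G|y|^{(1-n)p'}dy\Big)^{1/p'}
\]
both for $G=\{|y|>\frac R2\}$ and for $G=\{\delta<|y|<R\}$. We take the first set if $p<n$
and the second if $p\ge n$. The right-hand side is then at most $cR^{1-\frac np}$ for
$p\ne n$, and equals $c\log^{1-\frac1n}(R/\delta)$ for $p=n$. This proves \eqref{SU}.

Now $\Phi(B)\subset B$ and $|D^j\Phi|\le cR^{1-j}$ for $j=1,2,3$. Hence, for $k=0,1,2$,
\[
\|D^k(b-U)\|_q\le c\,|B|^{\frac1q}\sum_{j=0}^kR^{j-k}\sup_B|D^jU|
\le c\,\ell(R)R^{1-k-2\mu},
\]
and \eqref{BB} follows from \eqref{UU}.
\end{proof}

\section{Some consequences of the result of Section \ref{S3}}\label{S4}
Here $\OO$ may be bounded or exterior. If $v_0\in\CC$, then $Av_0=-\Delta v_0\in\CC$.
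Therefore $v(t):=S(t)v_0$ belongs to $C^1([0,\infty);D(A_r))$ for every $r\in(1,\infty)$,
and it solves \eqref{ST} with $\n\pi_v:=(I-P)\Delta v$.

\begin{lemma}\label{LE}
Let $v_0\in\CC$ and $v(t)=S(t)v_0$. Then
\begin{align}
\|\n v(t)\|_q&\le c\,\ell(t)\,t^{-\mu}(1+t)^\kappa\|\n v_0\|_p,&&t>0,\ q<\infty,\label{E1}\\
\|v_t(t)\|_q&\le c\,t^{-\frac12-\mu}\|\n v_0\|_p,&&t>0,\ q\le\infty,\label{E2}\\
\|D^2v(t)\|_q&\le c(T)\,t^{-\frac12-\mu}\|\n v_0\|_p,&&0<t\le T,\ q<\infty.\label{E3}
\end{align}
\end{lemma}
\begin{proof}
Assume $\|\n v_0\|_p=1$ and fix $t>0$. Take $b$ from Lemma~\ref{LB} with $R=\sqrt t$, and set
$a:=v_0-b$. Both fields belong to every $D(A_r)$, so \eqref{ID} holds. By \eqref{BB},
\begin{equation}\label{AB}
\begin{gathered}
\|a\|_p\le c\,\ell(t)\,t^{\frac12},\qquad\|\n b\|_q\le c\,\ell(t)\,t^{-\mu},\\
\|Ab\|_q\le c\|D^2b\|_q\le c\,\ell(t)\,t^{-\frac12-\mu}.
\end{gathered}
\end{equation}
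In \eqref{ID} we apply \eqref{A3} with exponents $(p,q)$ to the first term, and with exponents
$(q,q)$ under the integral. This gives
\[
\|\n v(t)\|_q\le c(1+t)^\kappa\Big[t^{-\frac12-\mu}\|a\|_p+\|\n b\|_q+t^{\frac12}\|Ab\|_q\Big].
\]
Each term in the bracket is at most $c\,\ell(t)t^{-\mu}$, which proves \eqref{E1}.

Next, $v_t(t)=-AS(t)a-S(t)Ab$. By \eqref{A1}, \eqref{A2} and \eqref{AB},
\[
\|v_t(t)\|_p\le c\,t^{-1}\|a\|_p+c\|Ab\|_p\le c\,\ell(t)\,t^{-\frac12}.
\]
For $p=n$ the factor $\ell(t)$ is removed by duality. For every field
$\varphi\in C_0^\infty(\OO)$,
\begin{equation}\label{DU}
(v_t(t),\varphi)=(S(t)\Delta v_0,P\varphi)=-(\n v_0,\n S(t)P\varphi).
\end{equation}
Since $n'\le n$, \eqref{A3} bounds the modulus of the last term by
$c\,t^{-\frac12}\|\varphi\|_{n'}$. Thus $\|v_t(t)\|_p\le c\,t^{-\frac12}$ for every $p$, and
\eqref{E2} follows from $v_t(t)=S(\frac t2)v_t(\frac t2)$ and \eqref{A2}.

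Finally, let $t\le T$ and $z:=v(t)-b\in D(A_q)$. We have $Az=-v_t(t)-Ab$, and
$\|z\|_q\le c\,t^{-\mu}\|a\|_p+c\,t\|Ab\|_q$ by \eqref{ID} and \eqref{A2}. By \eqref{E2} and
\eqref{AB}, both $\|Az\|_q$ and $\|z\|_q$ are at most $c(T)t^{-\frac12-\mu}$. Now \eqref{A0}
for $z$ and \eqref{AB} for $D^2b$ give \eqref{E3}.
\end{proof}

\begin{lemma}\label{LW}
For each $v_0\in J_0^p(\OO)$, problem \eqref{ST} has exactly one solution in the class
\eqref{CL}. Moreover, suppose that $\|\n v(t)\|_q\le h(t)\|\n v_0\|_p$ for some $t>0$ and all
$v_0\in\CC$. Then $\|\n v(\sigma+t)\|_q\le h(t)\|\n v(\sigma)\|_p$ for all $\sigma\ge0$ and all
$v_0\in J_0^p(\OO)$. The same holds with $v_t$ in place of $\n v$ on the left.
\end{lemma}
\begin{proof}
{\sc Existence.} Let $v_0^k\in\CC$ converge to $v_0$ in $J_0^p(\OO)$, and let
$v^k(t):=S(t)v_0^k$. We apply Lemma~\ref{LE} with $q=p$ to the differences $v^k-v^m$. It shows
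that $v^k$ converges in $C([0,T];J_0^p(\OO))$. It also shows that $t^{\frac12}v^k_t$ and
$t^{\frac12}D^2v^k$, and hence $t^{\frac12}(I-P)\Delta v^k$, converge in $L^p(\OO)$ uniformly on
$(0,T]$. The limit solves \eqref{ST} in the class \eqref{CL}.

{\sc Uniqueness.} Let $v$ be a solution in the class \eqref{CL} with $v_0=0$. Since
$v_t\in L^1(0,T;L^p(\OO))$, we have $v(t)=\int_0^tv_s\,ds\in L^p(\OO)$. Hence $v(t)\in D(A_p)$
for almost all $t$, and applying $P$ to \eqref{ST} gives $v_t+Av=0$. The function
$s\mapsto S(t-s)v(s)$ is continuous on $[0,t]$ and locally absolutely continuous on $[0,t)$,
and its derivative vanishes almost everywhere. So $v(t)=S(t)v(0)=0$.

For $\sigma=0$, the last assertions follow from the above approximation and the lower
semicontinuity of the $L^q$-norm. For $\sigma>0$, note that $v(\sigma+\cdot)$ is in the class
\eqref{CL}, so it is the solution with datum $v(\sigma)\in J_0^p(\OO)$.
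\end{proof}

\begin{coro}
For $p\le q\le\infty$ and $0<t-\sigma\le1$, the solution of Lemma~\ref{LW} satisfies
\begin{equation}\label{SH}
\|\n v(t)\|_q+(t-\sigma)^{\frac12}\|v_t(t)\|_q\le c\,(t-\sigma)^{-\mu}\|\n v(\sigma)\|_p .
\end{equation}
\end{coro}
\begin{proof}
By Lemma~\ref{LW} we may take $\sigma=0$ and $v_0\in\CC$. Then only the bound for
$\|\n v(t)\|_\infty$ is not already in Lemma~\ref{LE}. Fix a finite $r>\max\{n,p\}$. The
Gagliardo--Nirenberg inequality and \eqref{E1}, \eqref{E3} with $q=r$ give
\[
\|\n v(t)\|_\infty\le c\|\n v(t)\|_r^{1-\frac nr}\|\n v(t)\|_{W^{1,r}(\OO)}^{\frac nr}
\le c\,t^{-\frac n{2p}}\|\n v_0\|_p .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{TB}, Theorem \ref{TE} and Proposition \ref{PS}}\label{S5}
In both theorems, Lemma~\ref{LW} gives existence and uniqueness. It also allows us to prove
the estimates only for $\sigma=0$ and $v(t)=S(t)v_0$ with $v_0\in\CC$. Such a solution is in
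the class \eqref{CL} for every exponent, so \eqref{SH} applies to it with any pair of exponents.

\subsection{\it Proof of Theorem \ref{TB}.}
For $t\le1$, estimate \eqref{EB} follows from \eqref{SH}. For $t>1$ we use in turn
\eqref{SH}, \eqref{A3}, and the exponential decay together with \eqref{PO}:
\[
\|\n v(t)\|_q+\|v_t(t)\|_q\le c\|\n v(t-\tfrac12)\|_p\le c\|v(t-1)\|_p
\le c\,e^{-2\gamma t}\|\n v_0\|_p .
\]
Since $e^{-\gamma t}\le c\,t^{-\frac12-\mu}$, this gives \eqref{EB}.\qed

\subsection{\it Proof of Theorem \ref{TE}.}
Estimate \eqref{ET} is \eqref{E2}, and for $t\le1$ estimate \eqref{EG} is contained in
\eqref{SH}. The inequality for $p=2$ follows from
\[
\tfrac d{dt}\|\n v\|_2^2=2(Av,v_t)=-2\|v_t\|_2^2\le0 .
\]
It remains to prove \eqref{EG} for $t>1$. If $p=n=2$, then $g(t)=1$, and \eqref{SH} gives
$\|\n v(t)\|_q\le c\|\n v(t-1)\|_2\le c\|\n v_0\|_2$.

In all other cases $g(t)=\ell(t)\,t^{\kappa-\mu}$, because $\kappa=0$ for $q<n$ and
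$\kappa-\mu=\frac12-\frac n{2p}$ for $q\ge n$. So \eqref{EG} follows from \eqref{E1} when
$q<\infty$. For $q=\infty$, fix a finite $r>\max\{n,p\}$. By \eqref{SH} and \eqref{E1},
\[
\|\n v(t)\|_\infty\le c\|\n v(t-\tfrac12)\|_r\le c\,\ell(t)\,t^{\frac12-\frac n{2p}}\|\n v_0\|_p ,
\]
which is \eqref{EG}.\qed

\subsection{\it Proof of Proposition \ref{PS}.}
For $n\ge3$ there is a smooth steady solution $(V,\pi_V)$ of the Stokes system in $\OO$ with
$V=0$ on $\po$ and $|D^k(V-e_1)|\le c|x|^{2-n-k}$ for $k=0,1,2$; see \cite[Ch.~V]{Ga}.
We construct data with small gradient whose solutions are close to $V$ at time $t$.

Let $\eta$ be smooth, with $\eta=0$ on $(-\infty,\frac12]$ and $\eta=1$ on $[1,\infty)$.
For large $R$ take the usual cut-off functions $\chi_R:=\eta(|x|/R)$ if $p>n$, and
$\chi_R:=\eta(\log|x|/\log R)$ if $p=n$. Set
\[
w_R:=\partial_2(x_2\chi_R)\,e_1-\partial_1(x_2\chi_R)\,e_2 .
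\]
This field is solenoidal and bounded uniformly in $R$. It vanishes near $\R^n\setminus\OO$ and
equals $e_1$ for $|x|\ge R$. If $p>n$, then $\n w_R$ is supported in $\frac R2\le|x|\le R$ and
bounded by $c/R$. If $p=n$, it is supported in $\sqrt R\le|x|\le R$ and bounded by
$c/(|x|\log R)$. In both cases
\begin{equation}\label{WR}
\|\n w_R\|_p\le c/g(R^2).
\end{equation}

Put $r:=p+1$. As $R'\to\infty$, $\n w_{R'}$ tends to zero in $L^p$ and in $L^r$. So the fields
$w_R-w_{R'}\in\CC$ converge to $w_R$ both in $J_0^p(\OO)$ and in $J_0^r(\OO)$. By the
construction in Lemma~\ref{LW}, the datum $v_0:=w_R$ gives the same solution $v$ for the two
exponents. Since $r(n-2)>n$, the field $f:=V-w_R$ belongs to $D(A_r)$, and
$\|f\|_r\le cR^{n/r}$. In particular $V=f+w_R\in J_0^r(\OO)$, and uniqueness for the exponent $r$
gives $v(t)=V-S(t)f$. As $r>n$, \eqref{A3} yields
\[
\|\n v(t)-\n V\|_r\le c\,(R^2/t)^{\frac n{2r}},\qquad t\ge1 .
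\]
Fix a ball $K\subset\OO$ in which $\n V\not\equiv0$, and take $R^2=\varepsilon t$. If
$\varepsilon>0$ is fixed small enough, then
$\|\n v(t)\|_{L^1(K)}\ge\frac12\|\n V\|_{L^1(K)}$ for all large $t$. Hence $\|\n v(t)\|_q$ is
bounded below by a positive constant independent of $t$. On the other hand, \eqref{WR} gives
$\|\n v_0\|_p\le c/g(\varepsilon t)\le c(\varepsilon)/g(t)$.\qed

\end{document}
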